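\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\EN}{E^N}
\newcommand{\nuqs}{\nu_{\rm qs}^*}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the Fleming-Viot selection principle:
The Galton-Watson case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Let $N$ particles follow independent copies of a subcritical continuous-time
Galton-Watson process, and restart each particle that reaches $0$ from the
position of a uniformly chosen survivor. Asselah, Ferrari, Groisman and
Jonckheere proved that, when the offspring law has an exponential moment, this
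Fleming-Viot system is ergodic and its stationary empirical distribution
converges to the minimal quasi-stationary distribution. We give a short proof
that needs neither a finite-time limit theorem for the particles nor the
convergence of the conditioned process. It rests on a Lyapunov inequality and
one Taylor expansion of the generator, applied to the hazard rate of the
extinction time. A brief additional argument removes the moment assumption.

\vskip 3mm
\noindent{\it AMS subject classifications}. Primary 60K35; Secondary 60J80.

\noindent{\it Key words and phrases}. Fleming-Viot system, quasi-stationary
distribution, selection principle, hazard rate.

\section{Introduction}

A subcritical branching population dies out, but it can reach an equilibrium
when it is conditioned to survive. Consider a Galton-Watson process in which
each individual, at rate $1$, is replaced by a number of children with law $p$,
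and assume that
\[
v:=1-\sum_{\ell\ge0}\ell\,p(\ell)>0 .
\]
Given an initial law $\mu$ on $\N=\{1,2,\dots\}$, let $\mu T_t$ be the law of
the population at time $t$, conditioned on being positive. One calls $\mu$ a
\emph{quasi-stationary distribution} if $\mu T_t=\mu$ for all $t$.

The first such equilibrium was found in 1947 by Yaglom \cite{Y}, as the long
time limit of the conditioned law; Zolotarev \cite{Z} treated continuous time.
In 1966, Seneta and Vere-Jones \cite{SV} showed that there are infinitely many
others. Yaglom's has the smallest mean extinction time. It is called the
\emph{minimal} quasi-stationary distribution, and is denoted by $\nuqs$.

In 1996, Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM} proposed to
approximate conditioned laws with the \emph{Fleming-Viot} particle system. Its
$N$ particles move as independent copies of the absorbed process, and a particle
that attempts to jump to $0$ lands instead on one of the other $N-1$, chosen
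uniformly. We call such a jump a \emph{refeeding}. (The rule requires $N\ge2$;
for $N=1$ we let the particle stay at $1$.) The empirical distribution of a
configuration $\xi\in\N^N$ is
\[
m(x,\xi):=\frac1N\sum_{i=1}^N\ind_{\{\xi(i)=x\}},\qquad x\in\N .
\]
We call the system \emph{ergodic} if it does not explode and its law converges
in total variation, from every initial state, to a unique invariant probability
$\lambda^N$. In 2012, Asselah, Ferrari, Groisman and Jonckheere proved the
following selection principle.

\begin{theorem}[{\cite[Theorem 1.1]{AFGJ}}]\label{main}
Assume that $v>0$ and that $\sum_\ell p(\ell)e^{\sigma\ell}<\infty$ for some
$\sigma>0$. Then the Fleming-Viot system is ergodic for every $N$, and
\begin{equation}\label{selection}
\lim_{N\to\infty}\int|m(x,\xi)-\nuqs(x)|\,d\lambda^N(\xi)=0
\qquad\text{for all }x\in\N .
\end{equation}
\end{theorem}

Our purpose is to give a short proof of this theorem. We write $m$ for
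$m(\cdot,\xi)$, $\EN$ for the expectation under $\lambda^N$, and
$M_k(\mu):=\sum_xx^k\mu(x)$. There are two ingredients. The first is a moment
bound.

\begin{proposition}\label{prop-moment}
Under the assumptions of Theorem \ref{main}, the system is ergodic for every
$N$, and $\sup_N\EN M_2(m)<\infty$.
\end{proposition}

The second concerns one explicit functional. For a probability $\mu$ on $\N$ and
$z\in[0,1)$, set
\begin{equation}\label{def-r}
b(z):=\sum_{\ell\ge0}p(\ell)z^\ell-z,\qquad
r_z(\mu):=b(z)\,\frac{\sum_x\mu(x)\,xz^{x-1}}{\sum_x\mu(x)(1-z^x)} .
\end{equation}
Up to a change of clock that sends $z=1$ to infinite time, $z\mapsto r_z(\mu)$
is the hazard rate of the extinction time of the Galton-Watson process started
from $\mu$. In equilibrium, the law of $r_z(m)$ hardly depends on $z$.

\begin{proposition}\label{prop-key}
Assume that $v>0$ and that the system is ergodic for every $N$. For each
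$a\in(0,1)$ and $H\in C^2(\R)$ there is a constant $C=C(p,a,H)$ such that
\[
\big|\EN H(r_z(m))-\EN H(r_a(m))\big|\le\frac CN
\qquad\text{for all }z\in[0,a],\ N\ge2 .
\]
\end{proposition}

The moment bound forces $r_a(m)$ to be close to $v$ when $a$ is close to $1$.
By Proposition \ref{prop-key}, $r_z(m)$ is then close to $v$ for every $z$, and
the only law whose hazard rate is identically $v$ is $\nuqs$. The same argument,
with a substitute for the moment bound, gives more.

\begin{theorem}\label{general}
The conclusions of Theorem \ref{main} hold under the sole assumption $v>0$.
\end{theorem}

The earlier proofs of Theorem \ref{main} have three parts: a stationary moment
bound, the convergence of $\mu T_t$ to $\nuqs$ uniformly over a class of initial
laws, and a comparison of the particle system with $T_t$ on finite time
intervals. In \cite{AFGJ}, the first part goes through a coupling with a
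multitype branching process and large deviation estimates for the rightmost
particle. Villemonais \cite{V15}, for birth and death chains, and Champagnat and
Villemonais \cite{CV21}, in a general setting, replace this by a Lyapunov
inequality for a linear function of $m$. Our proof of Proposition
\ref{prop-moment} is their argument. The proof in \cite{CV21}, the simplest
earlier one that we know, takes the other two parts from the general theorems of
\cite{CV23} and \cite{V14}. It covers offspring laws with a moment of order
larger than $p(0)/v$, for $N$ large enough, and gives a polynomial rate in
\eqref{selection}. Arezki, Grollemund and Zemouche \cite{AGZ} have recently
applied it to Bellman-Harris processes. Here those two parts are replaced by the
elementary inequality \eqref{boundary} and the computation of Section
\ref{sec-hazard}. To our knowledge Theorem \ref{general} is new.

Our method has other precedents. Leli\`evre, Pillaud-Vivien and Reygner
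\cite{LPR} study the fluctuations of stationary Fleming-Viot systems in finite
spaces by applying the generator to quadratic functions of $m$. Expanding the
generator on a functional transported by the limiting flow is the principle of
weak propagation of chaos, used for Brownian Fleming-Viot systems by
Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS}. Proposition
\ref{prop-key} is an instance of that principle. What we add is the choice of
the hazard rate, which is explicit and determines the measure by itself. Finally,
the idea of replacing moment bounds by a lower bound on the stationary killing
rate, which we use only for Theorem \ref{general}, comes from Tough's selection
principle for Brownian motion with drift \cite{T}.

We do not pursue rates of convergence. In particular, we leave aside the
question raised in \cite{AFGJ} of a stationary propagation of chaos estimate of
order $1/N$.

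The next section fixes the notation and deduces Theorem \ref{main} from the two
propositions.

\section{Notation and strategy}\label{sec-strategy}

The Galton-Watson process jumps from $x\ge1$ to $y\ge x-1$, $y\neq x$, at rate
$q(x,y):=xp(y-x+1)$, and $q(x,y):=0$ for all other pairs. Its generator is
\[
Qh(x)=x\sum_{\ell\ge-1}p(\ell+1)\,[h(x+\ell)-h(x)] .
\]
Let $\xi^{i,y}$ be the configuration $\xi$ with particle $i$ moved to $y$. For
$N\ge2$ the Fleming-Viot generator is
\[
\LN F(\xi)=\sum_{i=1}^N\sum_{y\in\N}
\Big(q(\xi(i),y)+\frac{q(\xi(i),0)}{N-1}\sum_{j\ne i}\ind_{\{\xi(j)=y\}}\Big)
[F(\xi^{i,y})-F(\xi)] .
\]

The function $b$ is convex on $[0,1]$, with $b(1)=0$ and $b'(1-)=-v$. Hence
\[
c(z):=\frac{b(z)}{1-z}
\]
is non-increasing on $[0,1)$, with $c(0)=p(0)$ and $c(1-)=v$. In particular
$v(1-z)\le b(z)\le1-z$, so that
\[
t_z:=\int_0^z\frac{du}{b(u)}
\]
is an increasing bijection from $[0,1)$ to $[0,\infty)$.

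Write $\av\mu h:=\sum_x\mu(x)h(x)$. For $z\in[0,1)$ and $x\in\N$ put
\[
f_z(x):=1-z^x,\qquad g_z(x):=b(z)\,xz^{x-1},
\]
with $0^0=1$, and let $f_z(0)=g_z(0)=0$. Then
\[
r_z(\mu)=\frac{\av\mu{g_z}}{\av\mu{f_z}}=-b(z)\,\partial_z\log\av\mu{f_z},
\qquad r_0(\mu)=p(0)\mu(1).
\]
Since $\av\mu{f_0}=1$, the hazard rate determines the generating function:
\begin{equation}\label{recover}
\av\mu{f_z}=\exp\Big(-\int_0^z\frac{r_u(\mu)}{b(u)}\,du\Big).
\end{equation}
To see how $r_z$ behaves near $z=1$, rewrite \eqref{def-r} as
\[
r_z(\mu)=c(z)\,\frac{\sum_x\mu(x)\,xz^{x-1}}{\sum_x\mu(x)(1+z+\dots+z^{x-1})} .
\]
The denominator is at least $1$, and
\[
0\le(1+z+\dots+z^{x-1})-xz^{x-1}\le x(1-z^{x-1})\le(1-z)x^2 .
\]
As $c(z)\le1$, it follows that $r_z(\mu)\in[0,1]$ and
\begin{equation}\label{boundary}
0\le c(z)-r_z(\mu)\le(1-z)\,M_2(\mu).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Ergodicity is part of Proposition \ref{prop-moment}. By \eqref{boundary},
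$|r_a(m)-v|\le c(a)-v+(1-a)M_2(m)$, so the same proposition gives
\begin{equation}\label{near-one}
\lim_{a\uparrow1}\ \limsup_{N\to\infty}\ \EN|r_a(m)-v|=0 .
\end{equation}
The exponential moment is not used again in this proof.

\smallskip\noindent\emph{The hazard rate.}
Let $0\le z<a<1$. Proposition \ref{prop-key} with $H(r)=(r-v)^2$, and the bound
$|r_a(m)-v|\le1$, give
\[
\limsup_{N\to\infty}\EN(r_z(m)-v)^2\le\limsup_{N\to\infty}\EN|r_a(m)-v| .
\]
Letting $a\uparrow1$, we find that $\EN|r_z(m)-v|\to0$ for every $z\in[0,1)$.

\smallskip\noindent\emph{The generating function.}
The map $s\mapsto e^{-s}$ is $1$-Lipschitz on $[0,\infty)$. By \eqref{recover}
and bounded convergence, for every $z\in[0,1)$,
\begin{equation}\label{gf}
\EN\big|\av m{f_z}-e^{-vt_z}\big|
\le\int_0^z\frac{\EN|r_u(m)-v|}{b(u)}\,du\longrightarrow0 .
\end{equation}
In particular, the generating functions of the probabilities $\EN m$ converge to
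$1-e^{-vt_z}$, which vanishes at $0$ and tends to $1$ as $z\uparrow1$. By the
continuity theorem \cite[Section XI.6]{F}, this limit is the generating function
of a probability $\nu$ on $\N$. Thus $\av\nu{f_z}=e^{-vt_z}$. This is the
classical formula for $\nuqs$; we check in Lemma \ref{lem-min} that indeed
$\nu=\nuqs$.

\smallskip\noindent\emph{The coefficients.}
For $x\in\N$ and $z\in(0,1)$, isolating the term of order $x$ in the power series
$\av{m-\nu}{f_z}$ gives
\[
z^x|m(x)-\nu(x)|\le|\av{m-\nu}{f_z}|+\sum_{y<x}|m(y)-\nu(y)|+z^{x+1}.
\]
If \eqref{selection} holds at all sites $y<x$, then \eqref{gf} yields
$\limsup_N\EN|m(x)-\nu(x)|\le z$. Since $z$ is arbitrary, \eqref{selection}
follows by induction on $x$.
\end{proof}

Propositions \ref{prop-moment} and \ref{prop-key} are proved in Sections
\ref{sec-moments} and \ref{sec-hazard}, and Lemma \ref{lem-min} in Section
\ref{sec-min}. Section \ref{sec-general}, which is not needed for Theorem
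\ref{main}, contains the proof of Theorem \ref{general}.

\section{Ergodicity and moments of Fleming-Viot}\label{sec-moments}

We use Foster's criterion in the following form
\cite[Theorems 2.1 and 6.1]{MT}. An irreducible chain on a countable set, with
finite total jump rates and generator $\mathcal L$, is non-explosive and ergodic
if $\mathcal LV\le K-\varepsilon V$ for some constants $K<\infty$,
$\varepsilon>0$ and some $V\ge0$ with finite sublevel sets.

If $p(0)+p(1)<1$, each particle can jump upwards from any site and step down
from any site $x\ge2$, so the system is irreducible and the criterion applies.
If $p(0)+p(1)=1$, no criterion is needed: the maximal position never increases,
the system is eventually trapped at $(1,\dots,1)$, and so it is ergodic.

Invariance enters through the following standard fact.

\begin{lemma}\label{lem-inv}
Assume that the system is ergodic. If $W\ge0$ and $\LN W\le G$ with $G$ bounded,
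then $\EN G\ge0$. If $F$ and $\LN F$ are both bounded, then $\EN\LN F=0$.
\end{lemma}

\begin{proof}
Start the system $(\xi_t)$ at $\xi$. Apply Dynkin's formula up to the exit time
from a finite set, and let the set increase to $\N^N$. This gives
$0\le W(\xi)+\int_0^tE\,G(\xi_s)\,ds$. Divide by $t$ and let $t\to\infty$. For
the second claim take $W=\|F\|_\infty\pm F$ and $G=\pm\LN F$.
\end{proof}

The generator is explicit on linear functions of $m$. If $N\ge2$, $h(0)=0$ and
the series defining $Qh$ converges absolutely, then
\begin{equation}\label{linear}
\LN\av mh=\av m{Qh}+r_0(m)\,\frac{N\av mh-h(1)}{N-1}.
\end{equation}
To see this, split each refeeding into a jump from $1$ to $0$ and a jump from $0$
to another particle. The first jump is counted in $\av m{Qh}$. The second occurs
at total rate $Np(0)m(1)=Nr_0(m)$, and adds to $N\av mh$ the value of $h$ at one
of the other particles, which is $(N\av mh-h(1))/(N-1)$ on average.

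\begin{proof}[Proof of Proposition \ref{prop-moment}]
The series $b$ converges beyond $1$, with $b(1)=0$ and $b'(1)<0$, so $b(s)<0$
for some $s>1$. Let $h(x)=s^x-1$. Then $Qh(x)=b(s)\,xs^{x-1}$, and therefore
$K:=\sup_x(Qh+3h)(x)$ is finite. Since $r_0(m)\le1$ and $N/(N-1)\le2$,
\eqref{linear} gives
\[
\LN\av mh\le\av m{Qh+2h}\le K-\av mh .
\]
This also holds for $N=1$, where $\mathcal L^1h\le Qh+h$. The function $\av mh$
has finite sublevel sets in $\N^N$, so the system is ergodic. Lemma
\ref{lem-inv} with $W=\av mh$ and $G=K-\min(W,n)$ gives $\EN\av mh\le K$ as
$n\to\infty$. Finally, $x^2/h(x)$ is bounded on $\N$.
\end{proof}

\section{The hazard rate in equilibrium}\label{sec-hazard}

By \eqref{linear}, the mean effect of refeeding is, up to an error of order
$1/N$, to multiply $\av m{f_z}$ and $\av m{g_z}$ by the same factor. This does
not change their ratio $r_z(m)$. The Galton-Watson motion, in turn, acts on $f_z$
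and $g_z$ as a derivative in $z$:
\begin{equation}\label{transport}
Qf_z=b(z)\,\partial_zf_z,\qquad Qg_z=b(z)\,\partial_zg_z .
\end{equation}
Indeed, both sides of the first identity equal $-g_z$. For the second,
differentiate the power series identity $Qf_z(x)=-g_z(x)$ in $z$ and multiply by
$-b(z)$.

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $z\in[0,a]$. All constants implied by $O(\cdot)$ depend only on $p$, $a$ and
$H$. Put $h_z:=(f_z,g_z)$ and $\Phi(u_1,u_2):=H(u_2/u_1)$, so that
\[
F_z(\xi):=H(r_z(m))=\Phi(\av m{h_z}).
\]
For every configuration, $\av m{h_z}$ lies in the rectangle
$[1-a,1]\times[0,1]$, on which the first and second derivatives of $\Phi$ are
bounded.

A particle at $x$ jumps at total rate at most $x$. Whether or not the jump is a
refeeding, it lands at a site $y\ge\max(x-1,1)\ge x/2$. Since
\[
|h_z(y)-(1,0)|\le(y+1)a^{y-1}=O(1/y)\qquad\text{for all }y\in\N,
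\]
the jump changes $\av m{h_z}$ by $(h_z(y)-h_z(x))/N=O(1/(Nx))$. If we expand
each increment of $F_z$ to first order, the Taylor remainders therefore
contribute $\sum_i\xi(i)\,O\big((N\xi(i))^{-2}\big)=O(1/N)$ to $\LN F_z$. That
is,
\[
\LN F_z=\nabla\Phi(\av m{h_z})\cdot\LN\av m{h_z}+O(1/N).
\]
By \eqref{linear} and \eqref{transport},
\[
\LN\av m{h_z}=b(z)\,\partial_z\av m{h_z}
+\frac{N\,r_0(m)}{N-1}\,\av m{h_z}+O(1/N).
\]
As $\Phi$ is constant along rays, $\nabla\Phi(u)\cdot u=0$, and the middle term
does not contribute. By the chain rule,
\begin{equation}\label{key}
\LN F_z=b(z)\,\partial_zF_z+O(1/N).
\end{equation}

The derivative $\partial_zh_z(x)$ is bounded uniformly in $z\in[0,a]$ and
$x\in\N$. Hence $\partial_zF_z$ is uniformly bounded, and by \eqref{key} so is
$\LN F_z$. We may thus differentiate under the expectation, and $\EN\LN F_z=0$ by
Lemma \ref{lem-inv}. Since $b(z)\ge v(1-a)$, taking expectations in \eqref{key}
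gives
\[
\frac{d}{dz}\,\EN F_z=O(1/N).
\]
Integrating from $z$ to $a$ completes the proof.
\end{proof}

\section{The minimal quasi-stationary distribution}\label{sec-min}

The following description of $\nuqs$ is classical \cite{Z,SV}. We include a proof
so that no result on quasi-stationarity has to be assumed.

\begin{lemma}\label{lem-min}
Let $\nu$ be a probability on $\N$ with $\av\nu{f_z}=e^{-vt_z}$ for all
$z\in[0,1)$. Then $\nu$ is quasi-stationary, and every other quasi-stationary
distribution has a strictly larger mean extinction time. That is, $\nu=\nuqs$.
\end{lemma}

\begin{proof}
Let $\tau$ be the extinction time, and $P_\mu$ the law of the Galton-Watson
process started from $\mu$. The backward equation for
$w(t):=P_{\delta_1}(\tau\le t)$ reads $w'=b(w)$, $w(0)=0$, so $w(t_z)=z$. By the
branching property,
\[
P_\mu(\tau>t_z)=\av\mu{f_z}.
\]
Hence the law of $\tau$ determines $\mu$, and under $P_\nu$ this law is
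exponential with rate $v$. By the Markov property and lack of memory, it is also
exponential with rate $v$ under $P_{\nu T_t}$. So $\nu T_t=\nu$.

If $\mu$ is any quasi-stationary distribution, the Markov property shows that
$\tau$ is exponential under $P_\mu$, with some rate $\theta$. Then
$\theta=r_z(\mu)\le c(z)$ for all $z$, by \eqref{boundary}. Letting $z\uparrow1$
gives $\theta\le v$, and equality forces $\mu=\nu$.
\end{proof}

\section{Removing the exponential moment}\label{sec-general}

\begin{proof}[Proof of Theorem \ref{general}]
The exponential moment served only to prove ergodicity and \eqref{near-one}. We
now derive both from $v>0$.

\smallskip\noindent\emph{Ergodicity.}
Fix $N$, choose $k\ge2$ with $N(2^{1/k}-1)\le v/2$, and let $V$ be the $\ell^k$
norm on $\R^N$. Split each refeeding into two jumps, as in the proof of
\eqref{linear}. The second jump duplicates a coordinate, so it increases $V$ by
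at most $(2^{1/k}-1)V(\xi)$, and it occurs at total rate at most $N$. With
$(e_i)$ the canonical basis, we obtain
\[
\LN V(\xi)\le\sum_{i=1}^N\xi(i)\sum_{\ell\ge-1}p(\ell+1)
\,[V(\xi+\ell e_i)-V(\xi)]+\frac v2\,V(\xi).
\]
(For $N=1$ this holds whenever $\xi\ge2$, which is enough.)

The gradient of $V$ is constant along rays and uniformly continuous on the unit
sphere. For fixed $\ell$, the difference
$V(\xi+\ell e_i)-V(\xi)-\ell\,\partial_iV(\xi)$ therefore tends to $0$ as
$V(\xi)\to\infty$. Its absolute value is at most $2|\ell|$, so by dominated
convergence the inner sum is $-v\,\partial_iV(\xi)+o(1)$. Since
$\sum_i\xi(i)\,\partial_iV(\xi)=V(\xi)$ and $\sum_i\xi(i)\le NV(\xi)$, we get
\[
\LN V(\xi)\le\Big(-\frac v2+o(1)\Big)V(\xi)\qquad\text{as }V(\xi)\to\infty .
\]
The sublevel sets of $V$ in $\N^N$ are finite and $\LN V$ is finite everywhere.
Thus $\LN V\le K_N-vV/4$ for some constant $K_N$, and ergodicity follows as in
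Section \ref{sec-moments}.

\smallskip\noindent\emph{Proof of \eqref{near-one}.}
Let $N\ge2$. The function $h(x)=x$ satisfies $Qh=-vh$. By concavity of the
logarithm and \eqref{linear},
\[
\LN\log M_1(m)\le\frac{\LN M_1(m)}{M_1(m)}\le-v+\frac N{N-1}\,r_0(m).
\]
As $\log M_1(m)\ge0$, Lemma \ref{lem-inv} gives $\EN r_0(m)\ge v(1-1/N)$, the
analogue of \cite[Lemma 2.1]{T}. Proposition \ref{prop-key} with $H(r)=r$ then
shows that $\liminf_N\EN r_a(m)\ge v$ for every $a\in(0,1)$. Both $r_a(m)$ and
$v$ are at most $c(a)$, so
\[
|r_a(m)-v|\le\big(c(a)-r_a(m)\big)+\big(c(a)-v\big).
\]
Hence $\limsup_N\EN|r_a(m)-v|\le2(c(a)-v)$, which tends to $0$ as $a\uparrow1$.
\end{proof}

\end{document}
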